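\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\title{Counting Strands on Gentle Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathbf g}
\newcommand{\tL}{{\tilde\Lambda}}
\newcommand{\bK}{\bar K}
\newcommand{\D}{\Delta}
\renewcommand{\emph}{\textbf}

\begin{document}

\begin{abstract}
Berggren attached a polyhedron of unit flows to every gentle algebra. He showed that support $\tau$-tilting modules index a unimodular triangulation of it, which extends to a bundle subdivision and to a vortex dissection. We give short, self-contained proofs of these theorems. Uniqueness of decompositions comes from filling in $2\times2$ tables, existence comes from translating half-integers, and irrational flows are reached by taking limits. Density of the g-vector fan and purity of the non-kissing complex become consequences instead of inputs. We also show that a dimension condition originally asserted for the vortex dissection is false, and we prove a corrected statement.
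\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We first describe the method and its sources, and then state the results on turbulence polyhedra and on g-polyhedra.

\subsection{Overview of the main ideas}

A framing of a directed acyclic graph induces a unimodular triangulation of its flow polytope~\cite{DKK}. For ample framings, this triangulation agrees with the non-kissing complex of a gentle algebra~\cite{WIWT}, and hence with its support $\tau$-tilting complex~\cite{PPP,BDMTY}. Berggren~\cite{Ber} extended the picture to every gentle algebra $\Lambda$ through the \emph{turbulence polyhedron} $\F_1(\tL)$ of unit flows on the fringed quiver $\tL$. His later results on turbulence charts~\cite{Ber2} are deduced from the gentle case. The paper~\cite{UQAM} treats a complementary class of graphs with cycles.

The proofs in~\cite{Ber} run a flow algorithm on real numbers. They require orders on marked walks, infinite strings, and a perturbation analysis of the gaps left between routes. They also import purity of the non-kissing complex from~\cite{PPP} and density of the g-vector fan from~\cite{AY,PY}, where it is proved using Dehn twists and tame representation theory, respectively.

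We replace all of this with two observations.
\begin{enumerate}
\item The weighted numbers of occurrences of the four two-sided extensions of a string form a $2\times2$ table. Compatibility makes an off-diagonal entry vanish, so the table is determined by its row and column sums. The coefficient of a route is therefore a continuous function of the flow.
\item An integer flow splits into strands with half-integer heights, positive on arrows and negative on inverse arrows. Crossing a vertex adds a coordinate of the g-vector to the height. Compatibility is then a matter of signs.
\end{enumerate}
The signs turn compatibility with a fixed clique into finitely many linear inequalities. Together with continuity, this handles irrational flows. Density follows by comparing two neighbouring strands.

Several ingredients have precedents. The strands are the integer case of Berggren's algorithm in shifted coordinates, and they are the classical way to recover a multicurve from weights on a train track~\cite{PH}. A surface version of the integer decomposition is in~\cite{AY}, and a word version for one family of algebras is in~\cite{DLPPRT}. The tables are the extension tables of bispecial factors in combinatorics on words~\cite{Cas}. The inequalities are stability conditions~\cite{King}, and cones of this kind were used by Asai~\cite{Asai} to describe the complement of the g-vector fan. The density argument is modelled on Keane's criterion for interval exchanges~\cite{Keane}. No result of these papers is used in proving Theorems~\ref{A}--\ref{D}.

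\subsection{Results on turbulence polyhedra}

A \emph{trail} is a route or a band, and $\I(q)$ is the indicator vector of a trail $q$. A \emph{bundle} is a set of pairwise compatible, self-compatible trails, and a \emph{clique} is a bundle of routes. Section~\ref{sec:back} has the definitions. The following statements come from the introduction of~\cite{Ber}. Theorems~\ref{B} and~\ref{C} are the central ones.

\begin{thmIntro}\label{A}
Taking indicator vectors is a bijection from elementary routes to vertices of $\F_1(\tL)$, and from elementary bands to a minimal generating set of its recession cone.
\end{thmIntro}

A \emph{bundle combination} is a finite sum $\sum_{q\in\bK}a_q\I(q)$, where $\bK$ is a bundle and all $a_q\geq0$. It is a \emph{clique combination} if $\bK$ is a clique. We set $a_q=0$ for $q\notin\bK$ and identify combinations with the same coefficients. Let $\D_1(\bK)$ be the set of unit flows which are combinations of $\bK$.

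\begin{thmIntro}\label{B}
A flow has at most one clique combination, and its coefficients are integers if the flow is integral. Clique combinations are dense among all flows. The sets $\D_1(K)$, for maximal cliques $K$, form a unimodular triangulation of $\F_1(\tL)$, which is complete if there are no bands.
\end{thmIntro}

\begin{thmIntro}\label{C}
A flow has at most one bundle combination. Every rational flow has one, and its coefficients are integers if the flow is integral. The sets $\D_1(\bK)$, for maximal bundles $\bK$, form a subdivision of $\F_1(\tL)$ covering all rational points.
\end{thmIntro}

For a clique $K$, a band is \emph{$K$-compatible} if it is compatible with itself and with all routes of $K$. Let $\V_K$ be the cone generated by the indicator vectors of these bands. A \emph{positive vortex combination} is an expression $W+\sum_{p\in K}a_p\I(p)$ with $K$ a clique, $W\in\V_K$ and all $a_p>0$. A clique $K$ is \emph{band-stable} if, for each clique $K'\supsetneq K$, some $K$-compatible band is not $K'$-compatible.

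\begin{thmIntro}\label{D}
Every flow is a positive vortex combination in exactly one way. The sets $\D_1(K)+\V_K$, for band-stable cliques $K$, are polyhedra and form a complete dissection of $\F_1(\tL)$.
\end{thmIntro}

We also recover that the last two families consist of the simplices of Theorem~\ref{B} together with cells of lower dimension.

Theorem~\ref{D} differs from its source in one respect. For us, the cells of a dissection have disjoint relative interiors and none contains another. Definition~3.1 of~\cite{Ber} asks that the intersection of two cells have smaller dimension than both. We prove this whenever neither clique contains the other. Section~\ref{sec:ex} shows that it is false in general.

\subsection{Results on g-polyhedra}

Projecting Theorem~\ref{B} recovers the g-convexity theorem of~\cite{Ber} and the density theorem of~\cite{AY,PY} for finite-dimensional gentle algebras.

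\begin{thmIntro}\label{E}
The closure of the union of the g-simplices of $\Lambda$ is a convex polyhedron, and the g-vector fan of $\Lambda$ is dense.
\end{thmIntro}

\subsection*{Structure of the Paper}

Section~\ref{sec:back} fixes notation. Sections~\ref{sec:bundle}, \ref{sec:vortex} and~\ref{sec:clique} prove Theorems~\ref{C}, \ref{D} and~\ref{B}, in that order, and the last of them deduces Theorem~\ref{E}. Section~\ref{sec:vert} proves Theorem~\ref{A}, and Section~\ref{sec:ex} contains the counterexample.

\section{Background on Fringed Quivers and Flows}\label{sec:back}

\subsection{Strings and gates}

Let $\Lambda$ be a finite-dimensional gentle algebra with vertex set $V\neq\emptyset$. Its \emph{fringed quiver} $\tL$ is obtained by attaching \emph{fringe arrows}, each joining a vertex of $V$ to a \emph{fringe vertex} of its own, and adding relations. This is done so that every $v\in V$ has exactly two incoming arrows $\alpha_1,\beta_1$ and two outgoing arrows $\alpha_2,\beta_2$, and the relations through $v$ are $\alpha_1\alpha_2$ and $\beta_1\beta_2$. Let $E$ be the set of all arrows of $\tL$.

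A \emph{letter} is an arrow (a \emph{direct} letter) or the formal inverse of an arrow (an \emph{inverse} letter). A \emph{string} is a walk in letters containing no factor $xx^{-1}$, no relation, and no inverse of a relation. We place two \emph{opposite gates} at $v$:
\[
\begin{array}{c|cc}
&\text{entries}&\text{exits}\\ \hline
\text{first gate}&\alpha_1,\ \alpha_2^{-1}&\beta_2,\ \beta_1^{-1}\\
\text{second gate}&\beta_1,\ \beta_2^{-1}&\alpha_2,\ \alpha_1^{-1}
\end{array}
\]
A two-letter walk through $v$ is a string exactly when it consists of an entry and an exit of the same gate. Thus strings are directed walks through gates, and inversion exchanges opposite gates.

A \emph{segment} $\sigma$ is such a walk from a gate to a gate, possibly of length zero. We write $x^+,x^-$ for the direct and inverse entries of its first gate, and $y^+,y^-$ for the direct and inverse exits of its last gate. Each string of length at least two is uniquely of the form $x^\pm\sigma y^\pm$, with independent signs.

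A \emph{route} is a nonempty string joining fringe vertices. A \emph{band} is a nonempty closed walk through gates which is not a proper power. Trails are taken up to inversion, and bands also up to rotation. A string \emph{occurs} in a band if it is a factor of one of its powers. A route is \emph{straight} if its letters are all direct or all inverse. We use two elementary facts.
\begin{enumerate}
\item[(F1)] Every arrow lies on a straight route, and every band contains a direct letter. Otherwise there would be an oriented cycle without relations, and $\Lambda$ would be infinite-dimensional.
\item[(F2)] No route equals its inverse, and no band is a rotation of its inverse. Otherwise the reflection would fix a position or exchange two adjacent positions, giving $x=x^{-1}$ or a factor $xx^{-1}$.
\end{enumerate}

\begin{defn}[\cite{PPP,BDMTY,Ber}]
A segment $\sigma$ is a \emph{top} of a trail $q$ if $x^-\sigma y^+$ occurs in $q$ or $q^{-1}$. It is a \emph{bottom} of $q$ if $x^+\sigma y^-$ does. Two trails, possibly equal, are \emph{compatible} if no top of one is a bottom of the other.
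\end{defn}

Straight routes have no tops or bottoms, so they are compatible with every trail.

\subsection{Flows}

Let $L\subseteq\mathbb R^E$ be the space of functions satisfying
\[F(\alpha_1)+F(\alpha_2)=F(\beta_1)+F(\beta_2)\qquad\text{at every }v\in V.\]
A \emph{flow} is a nonnegative element of $L$. Its \emph{strength} is half the sum of its values on fringe arrows. Flows of strength $0$ are \emph{vortices}. Flows of strength $1$ are \emph{unit} and form the polyhedron $\F_1(\tL)$. The vector $\I(q)$ records how often $q$ uses each arrow, in either direction. It is a unit flow if $q$ is a route and a vortex if $q$ is a band.

Put $F(\alpha^{-1})=F(\alpha)$ and $\g_F(v)=F(\beta_2)-F(\alpha_1)$. At either gate of $v$, conservation of flow reads
\begin{equation}\label{eq:g}
\g_F(v)=F(y^+)-F(x^+)=F(x^-)-F(y^-).
\end{equation}
For a segment $\sigma$, let $\g_F(\sigma)$ be the sum of $\g_F(v)$ over the vertices of $\sigma$, counted with multiplicity and including both ends. This is linear in $F$, and $\g_F(\sigma^{-1})=\g_F(\sigma)$.

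By~\eqref{eq:g}, $\g_{\I(q)}(v)$ is the number of peaks of $q$ at $v$ (an inverse letter followed by a direct one) minus the number of deeps (the reverse). Following the two outgoing arrows of $v$ straight to the fringe gives a route $p_v^+$ with one peak and no deep. The incoming arrows similarly give a route $p_v^-$. Hence
\begin{equation}\label{eq:unit}
\g_{\I(p_v^\pm)}=\pm\mathbf e_v\in\mathbb R^V.
\end{equation}

\subsection{Triangulations, subdivisions, and dissections}

Consider a family of polyhedra, called cells, whose union is a dense subset of a polyhedron $P$. It is \emph{complete} if the union is $P$. It is a \emph{dissection} if the cells have disjoint relative interiors and none contains another. It is a \emph{subdivision} if distinct cells meet in a proper face of each. A \emph{unimodular triangulation} is a subdivision into lattice simplices of dimension $\dim P$ and normalized volume one.

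\section{Strands and Bundle Subdivisions}\label{sec:bundle}

\subsection{Uniqueness of bundle combinations}

For a flow $F$ and a nonempty string $s$, define $N_F(s)$ by induction on length. Put $N_F(x)=F(x)$ for a letter $x$, and for $\e\in\{+,-\}$ put
\begin{equation}\label{eq:N}
\begin{aligned}
N_F(x^\e\sigma y^\e)&=\min\{N_F(x^\e\sigma),\,N_F(\sigma y^\e)\},\\
N_F(x^\e\sigma y^{-\e})&=N_F(x^\e\sigma)-N_F(x^\e\sigma y^\e).
\end{aligned}
\end{equation}
Each $N_F(s)$ is a continuous function of $F$, and it is an integer when $F$ is integral.

\begin{lemma}\label{lem:count}
Let $F=\sum a_q\I(q)$ be a bundle combination. Then $a_p=N_F(p)$ for every route $p$, and $a_B=N_F(B^m)$ for every band $B$ and all large $m$.
\end{lemma}
\begin{proof}
Let $n(s)$ be the sum over $q$ of $a_q$ times the total number of occurrences of $s$ in $q$ and $q^{-1}$, counted per period if $q$ is a band. Then $n(x)=F(x)$ for every letter $x$. For a segment $\sigma$, the nonnegative table
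\[
\begin{pmatrix}
n(x^+\sigma y^+)&n(x^+\sigma y^-)\\
n(x^-\sigma y^+)&n(x^-\sigma y^-)
\end{pmatrix}
\]
has row sums $n(x^\pm\sigma)$ and column sums $n(\sigma y^\pm)$, because a trail cannot stop at a gate. By compatibility, one off-diagonal entry is zero. Each diagonal entry is therefore the smaller of its row sum and its column sum. So $n$ satisfies~\eqref{eq:N}, and $n=N_F$.

A route occurs in no other trail, so $n(p)=a_p$ by (F2). For large $m$, the word $B^m$ is too long to occur in a route of the combination. Since bands are not proper powers, it occurs in a band of the combination, or in its inverse, only if that word is a rotation of $B$, and then once per period. So $n(B^m)=a_B$ by (F2).
\end{proof}

Thus a flow has at most one bundle combination. It follows that the indicator vectors of a bundle are linearly independent, since the positive and negative parts of a relation would be two combinations of one flow. In particular, a bundle has at most $|E|$ elements.

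\subsection{Existence of bundle combinations}

Let $F$ be an integer flow. A \emph{strand} is a pair $(x,t)$ consisting of a letter $x$ and a \emph{height} $t\in\mathbb Z+\frac12$, where
\[0<t<F(x)\ \text{ if $x$ is direct},\qquad -F(x)<t<0\ \text{ if $x$ is inverse}.\]
At a gate of $v$, the strands on the entries have as heights the half-integers in $(-F(x^-),F(x^+))$, once each. Those on the exits have the half-integers in $(-F(y^-),F(y^+))$. By~\eqref{eq:g}, the translation
\[t\longmapsto t+\g_F(v)\]
matches the first set with the second. Join matched strands at every gate. The finitely many strands link up into paths and cycles, which we call \emph{curves}. A path spells a route, and a cycle spells a power of a band.

\begin{lemma}\label{lem:sign}
Every rational flow $F$ has a bundle combination. If a trail $q$ has positive coefficient in it, then $\g_F(\sigma)>0$ for every top $\sigma$ of $q$, and $\g_F(\sigma)<0$ for every bottom $\sigma$ of $q$.
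\end{lemma}
\begin{proof}
After scaling, we may assume that $F$ is integral. The letters $\alpha$ and $\alpha^{-1}$ each carry $F(\alpha)$ strands, so the indicator vectors of the curves sum to $2F$. When a curve spells $x\sigma y$, its height on $y$ minus its height on $x$ is $\g_F(\sigma)$. Across a top the height goes from negative to positive, and across a bottom it goes from positive to negative. This gives the inequalities. They show that no segment is a top of one curve and a bottom of the same or another curve. So the trails spelled by the curves form a bundle.
\end{proof}

For rational $F$, let $\bK_F$ be the set of trails with positive coefficient in its bundle combination.

\begin{proof}[Proof of Theorem~\ref{C}]
Lemma~\ref{lem:count} gives uniqueness and integrality, and Lemma~\ref{lem:sign} gives existence. Every bundle lies in a maximal one, so the cells cover the rational points of $\F_1(\tL)$, which are dense. By uniqueness,
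\[\D_1(\bK)\cap\D_1(\bK')=\D_1(\bK\cap\bK').\]
By linear independence, this is the face of either cell on which the remaining coefficients vanish. It is a proper face of both when $\bK$ and $\bK'$ are distinct maximal bundles.
\end{proof}

\section{Vortex Dissections}\label{sec:vortex}

For a clique $K$, let $C_K$ be the set of flows $F$ such that $\g_F(\sigma)\geq0$ for all tops $\sigma$ of routes of $K$, and $\g_F(\sigma)\leq0$ for all bottoms $\sigma$ of routes of $K$. There are finitely many conditions, so $C_K$ is a rational polyhedral cone.

\begin{lemma}\label{lem:cone}
Let $K$ be a clique.
\begin{enumerate}
\item If $K\cup\{q\}$ is a bundle, then $\I(q)\in C_K$.
\item If $F\in C_K$ is rational, then $K\cup\bK_F$ is a bundle.
\item The cone $\V_K$ is the set of vortices in $C_K$. In particular, it is a rational polyhedral cone.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $p\in K$ and any positive integer $m$, the sum $m\I(q)+\I(p)$ is a bundle combination. By uniqueness and Lemma~\ref{lem:sign}, each top $\sigma$ of $p$ satisfies $m\,\g_{\I(q)}(\sigma)+\g_{\I(p)}(\sigma)>0$. Letting $m\to\infty$ gives $\g_{\I(q)}(\sigma)\geq0$. Bottoms are symmetric.

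(2) A top $\sigma$ of a trail of $\bK_F$ has $\g_F(\sigma)>0$, so it is not a bottom of a route of $K$. Bottoms are symmetric.

(3) The vortices in $C_K$ form a rational polyhedral cone, which contains $\V_K$ by (1). Each rational generator of this cone has a bundle combination. That combination uses only bands, because its strength is zero, and these bands are $K$-compatible by (2).
\end{proof}

\begin{thm}\label{thm:vortex}
Every flow $F$ is a positive vortex combination in exactly one way. The coefficient of each route $p$ is $N_F(p)$.
\end{thm}
\begin{proof}
For uniqueness, suppose $F=W+\sum_{p\in K}a_p\I(p)$ with $W\in\V_K$. Choose rational $W_n\in\V_K$ tending to $W$. By Lemma~\ref{lem:cone}(2), each $W_n+\sum a_p\I(p)$ has a bundle combination whose route coefficients are the $a_p$. Lemma~\ref{lem:count} and continuity give $a_p=N_F(p)$ for every route $p$. This determines $K$ and $W$ as well.

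For existence, choose rational flows $F_n\to F$, and let $K$ be the set of routes $p$ with $N_F(p)>0$. By continuity, any two routes of $K$ lie in $\bK_{F_n}$ for large $n$. So $K$ is a clique, hence finite, and $K\subseteq\bK_{F_n}$ for large $n$. For such $n$, the flow
\[W_n=F_n-\sum_{p\in K}N_{F_n}(p)\I(p)\]
is a nonnegative combination of the other trails of $\bK_{F_n}$, and so lies in $C_K$ by Lemma~\ref{lem:cone}(1). Hence $W=\lim W_n=F-\sum_{p\in K}N_F(p)\I(p)$ lies in $C_K$.

By Lemma~\ref{lem:cone}(3), it remains to show that $W$ has strength zero. The strength of $W_n$ is the sum of $N_{F_n}(p)$ over routes $p\notin K$. Fix $M>0$. The finitely many such routes of length at most $M$ contribute an amount tending to $0$. The longer routes contribute at most $\|F_n\|_1/M$, because $\|\I(p)\|_1$ is the length of $p$. So $W$ has strength at most $\|F\|_1/M$ for every $M$.
\end{proof}

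\begin{proof}[Proof of Theorem~\ref{D}]
The first assertion is Theorem~\ref{thm:vortex}. Write $D_K=\D_1(K)+\V_K$. By Lemma~\ref{lem:cone}(3) and uniqueness, $D_K$ is a polyhedron isomorphic to $\D_1(K)\times\V_K$, and
\begin{equation}\label{eq:meet}
D_K\cap D_{K'}=\D_1(K\cap K')+(\V_K\cap\V_{K'}).
\end{equation}
By Lemma~\ref{lem:cone}(2), a self-compatible band $B$ is $K$-compatible exactly when $\I(B)\in\V_K$. So $K$ is band-stable exactly when $\V_{K'}\subsetneq\V_K$ for all cliques $K'\supsetneq K$. Cliques have bounded size, so each clique lies in a band-stable one with the same cone $\V_K$. The cells therefore cover $\F_1(\tL)$.

Let $K\neq K'$ be band-stable. Both contain all straight routes, so their cells meet. If $K\not\subseteq K'$, then~\eqref{eq:meet} lies in a proper face of $D_K$, and thus has smaller dimension than $D_K$. This applies to at least one ordering of the pair, so the relative interiors are disjoint. It also shows $D_K\not\subseteq D_{K'}$ when $K\not\subseteq K'$. If instead $K\subsetneq K'$, then $\V_{K'}\subsetneq\V_K$, and again $D_K\not\subseteq D_{K'}$.
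\end{proof}

\section{Clique Triangulations and g-Polyhedra}\label{sec:clique}

\subsection{Density of clique combinations}

The next lemma shows that the presence of a band forces one of finitely many linear equations determined by the routes.

\begin{lemma}\label{lem:wall}
Let $F$ be a rational flow which is positive on every arrow. If $\bK_F$ contains a band, then $\g_F(\sigma)=0$ for some segment $\sigma$ of a route of $\bK_F$.
\end{lemma}
\begin{proof}
Assume that $F$ is integral. By~\eqref{eq:g}, the highest strand on the direct entry of a gate is joined to the highest strand on its direct exit. So by (F1), the highest strand on any direct letter belongs to a path. Some curve is a cycle, and by (F1) it uses a direct letter. That letter thus carries two strands with heights differing by $1$, one on a path and one on a cycle.

Follow these two curves forwards and backwards. Their heights differ by $1$ for as long as they use the same letters, and also at the first step in either direction where they do not. Such a step exists in both directions, since only the path reaches the fringe. At that step one letter is direct and the other is inverse, so the heights are $\frac12$ and $-\frac12$. The upper curve therefore has height $\frac12$ both just before and just after the common segment $\sigma$. Hence $\g_F(\sigma)=0$.
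\end{proof}

Call a flow $F$ \emph{generic} if it is positive on every arrow and $\g_F(\sigma)\neq0$ for every segment $\sigma$.

\begin{thm}\label{thm:generic}
Generic flows are dense among all flows, and each of them is a clique combination.
\end{thm}
\begin{proof}
By (F1), the indicator vectors of the straight routes sum to a positive flow, so the cone of flows has nonempty interior in $L$. By~\eqref{eq:unit}, each of the countably many functionals $F\mapsto\g_F(\sigma)$ is nonzero on $L$. This proves density.

Write a generic flow as a positive vortex combination $F=W+\sum_{p\in K}a_p\I(p)$, and suppose $W\neq0$. Approximate $W$ by a nonzero rational $W'\in\V_K$, and each $a_p$ by a positive rational $a'_p$. For a close enough approximation, $F'=W'+\sum a'_p\I(p)$ is positive on every arrow, and $\g_{F'}$ is nonzero on the finitely many segments of routes of $K$. By Lemma~\ref{lem:cone}(2), the bundle $\bK_{F'}$ consists of $K$ and at least one band. This contradicts Lemma~\ref{lem:wall}.
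\end{proof}

\subsection{The clique triangulation}

\begin{proof}[Proof of Theorem~\ref{B}]
Uniqueness and integrality are special cases of Theorem~\ref{C}. Theorem~\ref{thm:generic} gives density among all flows, and rescaling gives density in $\F_1(\tL)$. Two cells meet in the common face $\D_1(K\cap K')$, as in the proof of Theorem~\ref{C}. If there are no bands, then Theorem~\ref{thm:vortex} gives completeness.

Let $K$ be a maximal clique, and put $F_0=\sum_{p\in K}\I(p)$. Since $K$ contains the straight routes, $F_0$ is positive on every arrow. By continuity, $F_0$ has a neighbourhood in $L$ consisting of flows $F$ with $N_F(p)>0$ for all $p\in K$. A generic flow in this neighbourhood is a combination of a clique containing $K$, hence of $K$ itself. Such flows are dense in the neighbourhood, so the independent vectors $\I(p)$, $p\in K$, form a basis of $L$. Thus $\D_1(K)$ is a full-dimensional simplex in $\F_1(\tL)$.

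Finally, let $z\in L\cap\mathbb Z^E$. For a large integer $m$, the vector $z+mF_0$ has positive coordinates in this basis. It is then an integer flow and a combination of $K$, so these coordinates are integers. Hence the $\I(p)$ form a basis of the lattice $L\cap\mathbb Z^E$, and $\D_1(K)$ is unimodular.
\end{proof}

In particular, every maximal clique $K$ has $\dim L$ elements. By linear independence it is a maximal bundle, so $\V_K=0$, and it is trivially band-stable. Its simplex is therefore a cell in both Theorems~\ref{C} and~\ref{D}. Any other cell of those theorems involves a band, so by uniqueness its relative interior contains no clique combination. By density, such a cell is not full-dimensional.

\subsection{The g-polyhedron}

Here we need the dictionary of~\cite[\S1.2.1 and Theorem~2.46]{PPP} and~\cite[Theorem~5.1]{BDMTY}. Maximal cliques $K$ correspond bijectively to basic support $\tau$-tilting pairs of $\Lambda$. The g-vectors of the indecomposable summands of the pair are the peak-minus-deep vectors $\g_{\I(p)}$ of the non-straight routes $p\in K$. The \emph{g-simplex} of the pair is the convex hull of these vectors and the origin. The \emph{g-vector fan} consists of the cones over the g-simplices.

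\begin{proof}[Proof of Theorem~\ref{E}]
The linear map $F\mapsto\g_F$ kills the straight routes, so it sends $\D_1(K)$ onto the g-simplex of $K$. By Theorem~\ref{B}, the g-simplices are dense in the image of $\F_1(\tL)$, which is a convex polyhedron and hence closed. Likewise, the g-vector fan is dense in the image of the cone of flows, which is $\mathbb R^V$ by~\eqref{eq:unit}.
\end{proof}

\section{Vertices and Recession Cones}\label{sec:vert}

This section uses only Theorem~\ref{C}. The shapes below are the familiar circuits of signed graphs; compare~\cite{CWZ}.

A \emph{U-turn} is a segment from a gate to the opposite gate which repeats no other vertex. Call a trail \emph{thin} if it is one of the following:
\begin{itemize}
\item a route or band with no repeated vertex;
\item a \emph{lollipop} $R\sigma R^{-1}$, where $R$ starts at the fringe;
\item a \emph{barbell} $s\sigma_1s^{-1}\sigma_2$, where $s$ is a segment.
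\end{itemize}
Here $\sigma,\sigma_1,\sigma_2$ are U-turns, $R$ and $s$ repeat no vertex, and the pieces meet only where they are joined. The \emph{elementary} trails of~\cite{Ber} are the thin self-compatible trails.

\begin{proof}[Proof of Theorem~\ref{A}]
The extreme rays of the cone of flows are spanned by the nonzero flows of minimal support. Those of positive strength give the vertices of $\F_1(\tL)$, and those of strength zero minimally generate its recession cone. So it suffices to match extreme rays with elementary trails.

Let $q$ be thin. By conservation, a flow supported on $q$ is constant along each piece, and its value on one piece determines the others. So it is a multiple of $\I(q)$, and $\I(q)$ spans an extreme ray. Since $\I(q)$ is extreme and has an entry $1$, its integral bundle combination is a single self-compatible trail $q'$ with $\I(q')=\I(q)$. The only freedom in traversing these arrows is the direction around each U-turn, so $q'$ is elementary. By uniqueness, it is the only elementary trail on this ray.

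It remains to find a thin trail in the support of any extreme ray. The ray is rational, so its support contains a trail. If this trail repeats a vertex, take a shortest nonempty piece $\sigma$ returning to its starting vertex. This is a thin band or a U-turn. In the second case, conservation lets us prolong $\sigma$ inside the support by a walk $t$, until $t$ first reaches the fringe or a vertex already visited.
\begin{itemize}
\item If $t$ reaches the fringe, then $t^{-1}\sigma t$ is a lollipop.
\item If $t$ returns to one of its own vertices, then $t=s\sigma'$ with $\sigma'$ a thin band or a U-turn. In the latter case $s\sigma's^{-1}\sigma$ is a barbell.
\item If $t$ reaches an inner vertex of $\sigma$, then one of $\sigma^{\pm1}$ passes through the same gate. Both end at the gate where $t$ starts, so the rest of that walk closes $t$ into a thin band.\qedhere
\end{itemize}
\end{proof}

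\section{An Example of Overlapping Vortex Walls}\label{sec:ex}

We exhibit two cells of the vortex dissection whose intersection has the same dimension as one of them. Take the quiver with arrows
\[a\colon1\to2,\quad b\colon2\to1,\quad \ell\colon2\to2,\quad u\colon1\to3,\quad c\colon4\to3,\quad d\colon4\to1\]
and relations $ab$, $ba$, $\ell^2$, $du$. It is gentle, with maximal paths $w=da\ell bu$ and $c$. Add fringe arrows $i,j$ into $4$ and $e,f$ out of $3$, with relations $ic$, $jd$, $uf$, $ce$. The straight routes form the clique $S=\{iwe,\,jcf\}$.

The vortices make up the two-dimensional cone $\V_S$ given by
\[F(c)=F(d)=F(u)=F(\ell)=k,\quad F(a)=k+h,\quad F(b)=k-h,\qquad |h|\leq k.\]
On this cone, $\g_F=(h,-h,-k,k)$.

Consider the route $q=f^{-1}c^{-1}da\ell a^{-1}d^{-1}cf$. It passes through the vertices $3,4,1,2,2,1,4,3$, and $\g_{\I(q)}=(0,-1,0,2)$. The partial sums of $\g$ along $q$ are as follows.
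\[
\begin{array}{c|ccccccccc}
&f^{-1}&c^{-1}&d&a&\ell&a^{-1}&d^{-1}&c&f\\ \hline
\I(q)&0&0&2&2&1&0&0&2&2\\
F\in\V_S&0&-k&0&h&0&-h&0&k&0
\end{array}
\]
In the first row, every value on a direct letter exceeds every value on an inverse letter. So $\g_{\I(q)}$ is positive on the tops of $q$ and negative on its bottoms, and $q$ is self-compatible. The inequalities of $C_{\{q\}}$ are the same comparisons taken weakly, and in the second row they hold exactly when $h\geq0$. By Lemma~\ref{lem:cone}(3) and the proof of Theorem~\ref{D}, there is a band-stable clique $K\supseteq S\cup\{q\}$ with $\V_K=\{0\leq h\leq k\}$.

We check that $S$ is also band-stable. Let $r$ be a self-compatible route with $\V_{\{r\}}=\V_S$. As $h$ takes both signs on $\V_S$, the route $r$ has no peak or deep at $1$ or $2$. Up to inversion it is therefore one of
\[i(wc^{-1})^mj^{-1},\qquad e^{-1}(w^{-1}c)^mf,\qquad i(wc^{-1})^mwe,\qquad j(cw^{-1})^mcf\qquad(m\geq0).\]
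Deleting the end letters from the first leaves a bottom $\sigma$ with $\g_F(\sigma)=k$. Deleting them from the second leaves a top with $\g_F(\sigma)=-k$. Both contradict $\V_S\subseteq C_{\{r\}}$. For $m\geq1$, the third has $w$ as a top and as a bottom, and the fourth has $c$ as both. Hence $r\in S$.

By~\eqref{eq:meet}, the distinct cells $D_S$ and $D_K$ meet in $\D_1(S)+\V_K$. This set and $D_S$ both have dimension three. So the dimension condition of~\cite[Definition~3.1]{Ber} fails for this vortex dissection.

\end{document}
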